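# Minimax estimation of factor loading spaces under arbitrarily correlated white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam, Yao and Bathia estimate the loading space of a $p$-dimensional time series with factors of strength $p^{1-\delta}$ at the rate $p^{\delta}n^{-1/2}$, allowing any noise covariance. The faster rate $p^{\delta/2}n^{-1/2}$ is known when the noise has bounded spectrum. We give an adaptive estimator that attains the faster rate even when the noise has eigenvalues of order $p$, unless the loading space is almost contained in the large-noise directions. We determine the minimax rate for every degree of such alignment and show that it has a discontinuous phase transition. We also prove that the original estimator is suboptimal, and can be inconsistent where the new one is optimal.

## 1. Previous results and what is new

We observe
$$y_t=Ax_t+\epsilon_t\in\mathbb R^p,\qquad t=1,\dots,n .$$
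The factor process $x_t\in\mathbb R^r$ has covariance $I_r$, and $\epsilon_t$ is white noise with unknown covariance $\Sigma$. The target is the orthogonal projection $P$ onto the column space of $A$. We write $\|\cdot\|$ for the Euclidean or operator norm and $\sigma_j$ for singular values. In this section $\sigma_r(A)^2\asymp p^{1-\delta}$ and $\operatorname{tr}\Sigma\le p$.

**Unrestricted noise covariance.** Lam, Yao and Bathia [1] use the leading eigenvectors of $\sum_{k=1}^{k_0}\tilde\Gamma_k\tilde\Gamma_k^\top$, where $\tilde\Gamma_k$ is the lag-$k$ sample autocovariance. We call this the LYB estimator. With root-$n$ consistent sample moments, their Theorem 1 gives the error $O_P(p^\delta n^{-1/2})$, provided $p^\delta=o(\sqrt n)$.

To my knowledge this is still the best bound for unrestricted $\Sigma$ in that setting. Gao and Tsay [2] allow diverging noise eigenvalues, but estimate the loading space with the same estimator. Zhao and Chen [3] take $p^\delta n^{-1/2}$ as their benchmark. They improve it when $\Sigma$ has a known sparse support and the lag-zero signal is stronger than the lagged signal.

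**Bounded noise spectrum.** If $\|\Sigma\|=O(1)$, the rate improves to $p^{\delta/2}n^{-1/2}$. See Chen, Yang and Zhang [4] and Han et al. [5] for Gaussian noise, with a minimax lower bound in [5]. Qiao, Wang, Yao and Zhang [6] obtain this rate for noise built from independent variables with four moments, when $n=O(p)$. See also the journal version of [1]. These results exclude strong cross-sectional noise correlation, which is a main reason for using autocovariances.

**New results.**

1. Theorem 1 is an oracle inequality for a new estimator. It places no bound on $\|\Sigma\|$, on $p/n$, or on the spread of the factor strengths. The estimator also finds $r$.
2. Theorem 2 gives matching minimax bounds, without logarithmic losses, in terms of how the loading space is aligned with the noise. The two known rates are special cases.
3. Corollary 3 gives the rate $p^{\delta/2}n^{-1/2}$ throughout the range $p^\delta=o(n)$. It applies to every noise covariance with bounded diagonal when the loadings are generic or are supported on $O(p^{1-\delta})$ series.
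4. Proposition 4 shows that no sharper analysis of the LYB estimator can give these rates.

The estimator combines canonical analysis of time series [7], ridge regularisation [8] and split-sample instruments [9]. One-sided whitening of autocovariances appears in [6], and a reduction of subspace estimation to regression appears in [10]. Two of our lower bounds use information percolation [11, 12].

## 2. Statements

### Assumptions

The process $(x_t,\epsilon_t)$ is strictly stationary with mean zero. Fix $r$, $k_0\ge1$, $q>4$, $\rho\in(0,1/2]$ and a sufficiently large $K$. Constants $c,C$ depend only on these.

**(A1)** The process is adapted to a filtration $(\mathcal F_t)$, and
$$\mathbb E(\epsilon_t\mid\mathcal F_{t-1})=0,\qquad \mathbb E(\|\epsilon_t\|^2\mid\mathcal F_{t-1})\le K\operatorname{tr}\Sigma,\qquad \mathbb Ex_t\epsilon_t^\top=0 .$$

**(A2)** For all linear functionals $f_t,g_t$ of $(x_t,\epsilon_t)$, all $0\le k\le k_0$ and all $N$,
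$$\operatorname{Var}\Big(\sum_{t=1}^N f_tg_{t-k}\Big)\le KN\,\mathbb Ef_t^2\,\mathbb Eg_t^2 .$$

The next assumption is optional. It enlarges the range of sample sizes covered.

**(A3)** We have $\epsilon_t=\Psi e_t$ and $x_t=x_t^0+\sum_{j\ge0}\Phi_je_{t-j}$, with $\sum_j\|\Phi_j\|_F\le K$ and $\Psi$ arbitrary. The vectors $e_t$ are i.i.d. Their coordinates are independent, with mean 0, variance 1 and $q$-th absolute moment at most $K$. The centred stationary process $x^0$ is independent of $e$.

Assumption (A2) is a coordinate-free form of the root-$n$ case of condition (D) in [1]. Assumption (A1) strengthens white noise to a martingale difference. As in [1], past noise may affect future factors.

Under (A3), condition (A2) holds with a larger constant once it holds for $x^0$. Indeed, after expanding $f_tg_{t-k}$, every sum that involves $e$ has uncorrelated summands.

### The estimator

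Let $m=\lfloor(n-k_0)/2\rfloor\ge2$, $I_1=\{k_0+1,\dots,k_0+m\}$ and $I_2=I_1+m$. Choose a finite set $\mathcal G\subset(0,\infty)$ and a confidence parameter $L\ge10$. Put $\phi(d)=\sqrt d$ if (A3) is assumed, and $\phi(d)=d\log(ed)$ otherwise.

**Step 1.** Let $\hat\Gamma_k=m^{-1}\sum_{t\in I_1}y_ty_{t-k}^\top$. For $\gamma>0$ define
$$\hat H_\gamma=(\hat\Gamma_0+\gamma I)^{-1/2},\qquad \hat M_\gamma=[\hat H_\gamma\hat\Gamma_1\hat H_\gamma,\dots,\hat H_\gamma\hat\Gamma_{k_0}\hat H_\gamma],$$
$$\hat d_\gamma=1+\operatorname{tr}(\hat H_\gamma\hat\Gamma_0\hat H_\gamma),\qquad \hat\eta_\gamma=L\phi(\hat d_\gamma)/\sqrt m .$$

**Step 2.** If $\hat\eta_\gamma\le1$, let $r_\gamma$ be the number of singular values of $\hat M_\gamma$ that are at least $\hat\eta_\gamma$. Otherwise let $r_\gamma=0$. Put $\hat r=\max_{\gamma\in\mathcal G}r_\gamma$, and let $\hat\gamma$ be the smallest maximiser. Let $\hat V$ contain the $\hat r$ leading right singular vectors of $\hat M_{\hat\gamma}$.

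**Step 3.** Form
$$w_t=\hat V^\top\begin{pmatrix}\hat H_{\hat\gamma}y_{t-1}\\ \vdots\\ \hat H_{\hat\gamma}y_{t-k_0}\end{pmatrix},\qquad \hat S=\frac1m\sum_{t\in I_2}y_tw_t^\top .$$
Let $\hat P$ be the projection onto the column space of $\hat S$, with $\hat P=0$ if $\hat r=0$.

### An oracle inequality

Define $H_\gamma,M_\gamma,d_\gamma,\eta_\gamma$ in the same way from $\Gamma_k=\mathbb Ey_ty_{t-k}^\top$. By (A1), $\Gamma_0=AA^\top+\Sigma$ and $M_\gamma=B_\gamma G_\gamma$, where
$$B_\gamma=H_\gamma A,\qquad G_\gamma=[\mathbb Ex_ty_{t-1}^\top H_\gamma,\dots,\mathbb Ex_ty_{t-k_0}^\top H_\gamma].$$
We have $\|B_\gamma\|\le1$ and $\|M_\gamma\|\le\sqrt{k_0}$. Put
$$\mu_\gamma=\sigma_r(M_\gamma),\qquad \pi_\gamma=\sigma_r(G_\gamma)^2 .$$
The number $\pi_\gamma$ measures how well the lagged data predict the factors at ridge level $\gamma$. It is nonincreasing in $\gamma$.

**Theorem 1.** *Assume (A1) and (A2), and also (A3) if $\phi(d)=\sqrt d$. There is an event $\mathcal E$ with $\mathbb P(\mathcal E)\ge1-C/L$ such that the following holds. For every $\gamma\in\mathcal G$ satisfying*
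$$\mu_\gamma\ge18\sqrt{k_0}\,\eta_\gamma,\tag{1}$$
*we have $\hat r=r$ on $\mathcal E$, and*
$$\mathbb E\big[\|(I-\hat P)A\|_F^2\,1_{\mathcal E}\big]\le\frac{12rk_0K\operatorname{tr}\Sigma}{m\,\pi_\gamma}.\tag{2}$$
*Moreover, $\|\hat P-P\|\le\|(I-\hat P)A\|/\sigma_r(A)$ on $\mathcal E$.*

When $\pi_\gamma\asymp1$, the bound (2) has the order of the least-squares error with observed factors.

### The minimax rate

Let $\Pi_\beta$ project onto the eigenspaces of $\Sigma$ with eigenvalue at most $\beta$. Call the model **$(\beta,\theta)$-exposed** if
$$\|\Pi_\beta u\|^2\ge\theta\|u\|^2\quad\text{for every }u\text{ in the loading space}.$$
Suppose $\operatorname{tr}\Sigma\le p$. Then:

- Every model is $(p,1)$-exposed. If $\|\Sigma\|\le\beta$, it is $(\beta,1)$-exposed.
- If $\max_i\Sigma_{ii}\le1$ and $A$ has $s$ nonzero rows, the model is $(2s,1/2)$-exposed. This follows from $u^\top\Sigma u\le\|u\|_1^2\le s\|u\|^2$.
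- For any $\Sigma$, the projection $\Pi_4$ has rank at least $3p/4$. So a uniformly random loading space is $(4,1/2)$-exposed with probability tending to one as $p\to\infty$.

Let $0<\lambda\le p$, $1\le\beta\le p$ and $0<\theta\le1$. Define $\mathcal P(\lambda,\beta,\theta)$ as the class of $(\beta,\theta)$-exposed models that satisfy (A1)–(A3), $\operatorname{tr}\Sigma\le p$, $\sigma_r(A)^2\ge\lambda$, and
$$\sigma_r\big([\mathbb Ex_tx_{t-k}^\top]_{k=1}^{k_0}\big)\ge\rho,\qquad \big\|[\mathbb Ex_t\epsilon_{t-k}^\top]_{k=1}^{k_0}\big\|\le\tfrac14\rho\sqrt{\theta\lambda}.\tag{3}$$
The blocks in (3) are placed side by side. For fixed $\theta$, these conditions correspond to the rank and feedback conditions of [1, Theorem 1].

Define the minimax error
$$\mathcal R=\inf\Big\{u:\ \inf_{\tilde P}\sup_{\mathcal P(\lambda,\beta,\theta)}\mathbb P(\|\tilde P-P\|>u)\le0.1\Big\},$$
where $\tilde P$ ranges over all estimators. Put
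$$h=\frac{p}{\lambda\sqrt n},\qquad \psi^2=\frac{p}{n\lambda}\Big(1+\frac{\beta}{\theta\lambda}\Big).$$
For $\lambda=p^{1-\delta}$, the quantity $h$ is the rate in [1].

**Theorem 2.** *Let $n,p\ge C$.*

1. *In all cases, $c\min(1,h,\psi)\le\mathcal R\le C\min(1,h)$.*
2. *If $\psi^2\le c\theta$, then $\mathcal R\asymp\min(h,\psi)$.*
3. *If $\psi^2\ge C\theta$, then $\mathcal R\asymp\min(1,h)$.*

*All the upper bounds are attained by $\hat P$ with $\mathcal G=\{1,2,4,\dots,2^{\lceil\log_2p\rceil}\}$ and a constant $L$. It does not use $\lambda$, $\beta$ or $\theta$.*

This determines $\mathcal R$ for all $n$ outside a window of bounded multiplicative width. Across that window the error can jump. For example, take $\lambda=\sqrt p$, $\beta=1$ and $\theta=p^{-1/2}$. Then $\mathcal R\asymp1$ for $n\le cp$, while $\mathcal R\le Cp^{-1/4}$ for $n\ge Cp$.

The case $(\beta,\theta)=(p,1)$ gives $\mathcal R\asymp\min(1,h)$. So some condition such as exposure is necessary for any improvement of the rate in [1].

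**Corollary 3.** *Consider $\mathcal P(\lambda,\beta,\theta)$ with $\lambda\asymp p^{1-\delta}$, $\beta=O(\lambda)$ and $\theta$ fixed, and use the grid above. If $L\to\infty$ and $L^2p^\delta=o(n)$, then $\mathbb P(\hat r=r)\to1$ and*
$$\|\hat P-P\|=O_P(p^{\delta/2}n^{-1/2}).$$
*Each column $a_j$ of $A$ with $\|a_j\|^2\asymp p^{1-\delta_j}$ is recovered at its own rate:*
$$\|(I-\hat P)a_j\|/\|a_j\|=O_P(p^{\delta_j/2}n^{-1/2}).$$
*Without (A3), the same conclusions hold if $L\to\infty$ and $Lp^\delta\log(ep^\delta)=o(\sqrt n)$.*

**Proposition 4.** *Let $r=1$, and let $x_t$ be a unit-variance Gaussian AR(1) process with coefficient $1/2$. Let $\epsilon_t$ be i.i.d. Gaussian and independent of $x$, with $\Sigma=\frac12(I+\mathbf 1\mathbf 1^\top)$. Let $p$ be even, and let $A$ be constant on the first $p/2$ coordinates and zero elsewhere. Suppose $\|A\|^2=p^{1-\delta}$ with $0<\delta\le1$.*

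*For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that the LYB estimator, with any fixed $k_0$, satisfies*
$$\liminf_{n,p\to\infty}\mathbb P\big(\|P^{\rm LYB}-P\|\ge c_\varepsilon\min(1,p^\delta n^{-1/2})\big)\ge1-\varepsilon .$$

This model is $(1,1/2)$-exposed, so Corollary 3 applies to it. When $\sqrt n\le p^\delta=o(n)$, the LYB estimator is inconsistent, while $\hat P$ converges at the minimax rate.

## 3. Concentration, uniformly in the ridge level

For $\gamma>0$, let $\xi_t=(x_t^\top,y_t^\top H_\gamma)^\top$. Let $(u_i)$ be an orthonormal eigenbasis of $\Gamma_0$. Define
$$\Delta_\gamma=\max_{\substack{I\in\{I_1,I_2\}\\0\le j,k\le k_0}}\Big\|\frac1m\sum_{t\in I}\big(\xi_{t-j}\xi_{t-k}^\top-\mathbb E\xi_{t-j}\xi_{t-k}^\top\big)\Big\|,\qquad \Delta'_\gamma=\sum_i\big|u_i^\top H_\gamma(\hat\Gamma_0-\Gamma_0)H_\gamma u_i\big| .$$

**Lemma 5.** *Under the assumptions of Theorem 1,*
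$$\mathbb E\sup_{\gamma:\,d_\gamma\le m}\frac{\Delta_\gamma+\Delta'_\gamma/d_\gamma}{\phi(d_\gamma)}\le\frac C{\sqrt m}.$$

We use three known results.

**(F1)** Let $e$ have independent standardised coordinates with bounded $q$-th moments. Then $\|v^\top e\|_{L^q}\le C\|v\|$ by Rosenthal's inequality. Also $\|e^\top Qe-\operatorname{tr}Q\|_{L^{q/2}}\le C\|Q\|_F$ [13, Lemma B.26].

**(F2)** [14, Theorem 2] Let $X_i$ be i.i.d. centred vectors with covariance $S$, whose linear functionals have equivalent $L^q$ and $L^2$ norms for some $q>4$. Put $\bar X_i=X_i1\{\|X_i\|^2\le(N\|S\|\operatorname{tr}S)^{1/2}\}$. If $N\ge C\operatorname{tr}S/\|S\|$, then
$$\mathbb E\Big\|\sum_{i\le N}(\bar X_i\bar X_i^\top-\mathbb E\bar X_i\bar X_i^\top)\Big\|\le C(N\|S\|\operatorname{tr}S)^{1/2}.$$

**(F3)** [15, Theorem 2] Let $W_i$ be independent centred symmetric matrices. Put $Z=\|\sum W_i\|$ and $v^2=\sup_{\|u\|=1}\sum\mathbb E(u^\top W_iu)^2$. Then
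$$\mathbb P(Z\ge2\mathbb EZ+z)\le e^{-z^2/(3v^2)}+Cz^{-2}\,\mathbb E\max_i\|W_i\|^2 .$$
Integration gives $\mathbb E(Z-2\mathbb EZ)_+\le Cv+C(\mathbb E\max_i\|W_i\|^2)^{1/2}$.

*Proof of Lemma 5.* For $\gamma'\ge\gamma$, the matrix $H_{\gamma'}H_\gamma^{-1}$ is a contraction. Hence every family $Z_\gamma$ used below is nonincreasing in $\gamma$.

For $1\le j\le\lceil\log_2m\rceil$, put $Z^{(j)}=\sup\{Z_\gamma:d_\gamma\le2^j\}$. By monotone convergence, $Z^{(j)}$ inherits moment bounds that hold for each such $\gamma$. Every $d_\gamma\le m$ lies in one of the intervals $[2^{j-1},2^j]$.

*Step 1: consequences of (A2).* We have $\mathbb E\Delta'_\gamma\le Cd_\gamma/\sqrt m$. Since $\phi(d)\ge\sqrt d$, the contribution of $\Delta'$ is at most
$$Cm^{-1/2}\sum_j2^j\,2^{-3(j-1)/2}\le Cm^{-1/2}.$$
Applying (A2) entrywise, with $\mathbb E\|\xi_t\|^2\le r+d_\gamma$, gives $\mathbb E\Delta_\gamma^2\le Cd_\gamma^2/m$. For $\phi(d)=d\log(ed)$ it follows that
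$$\mathbb E\sup_{d_\gamma\le m}\frac{\Delta_\gamma^2}{\phi(d_\gamma)^2}\le\frac Cm\sum_jj^{-2}.$$
This proves the lemma for that choice of $\phi$. From now on assume (A3).

*Step 2: one scale.* Let $d\le2m$ be a positive integer. Let $T,T'$ have operator norm at most 1 and squared Frobenius norm at most $d$. For an interval $I$ of length $m$ and $l\in\mathbb Z$, put
$$Z=\Big\|\sum_{t\in I}T(e_te_{t-l}^\top-\mathbb Ee_te_{t-l}^\top)T'^\top\Big\| .$$
We claim that
$$\mathbb E\big(Z/\sqrt{md}-C\big)_+\le C\omega(d),\qquad \omega(d)=d^{-1/2}+(d/m)^{1/2}+m^{2/q-1/2}.\tag{4}$$

If $l\ne0$, split $I$ by the parity of $\lfloor t/|l|\rfloor$. Within each class the pairs $\{t,t-l\}$ are disjoint, and it suffices to treat one class. If $l=0$, no splitting is needed.

Let $X_t$ stack $Te_t$, $T'e_{t-l}$ and $d$ fresh independent signs. Within a class these vectors are i.i.d. Their covariance $S$ satisfies $1\le\|S\|\le2$ and $d\le\operatorname{tr}S\le3d$. The matrix of interest is a block of $\sum(X_tX_t^\top-S)$, whose norm we call $Z'$. By (F1), the norm equivalence in (F2) holds, and $D_t=\|X_t\|^2-\operatorname{tr}S$ satisfies $\|D_t\|_{L^{q/2}}\le C\sqrt d$.

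By Jensen's inequality, $\mathbb EZ'$ does not decrease if we raise the number of summands to $N=C'm$. Choose the integer $C'$ so that (F2) applies and $N\ge36d$. The truncation level $R=(N\|S\|\operatorname{tr}S)^{1/2}$ then satisfies $R\ge\sqrt{Nd}\ge2\operatorname{tr}S$. Removing the truncation costs at most
$$2N\,\mathbb E\big[\|X_t\|^21\{\|X_t\|^2>R\}\big]\le8N\,\mathbb ED_t^2/R\le C\sqrt{Nd}.$$
Thus $\mathbb EZ'\le C\sqrt{md}$.

Now apply (F3) with $W_t=X_tX_t^\top-S$. Here $v^2\le Cm$, and $(\mathbb E\max_t\|W_t\|^2)^{1/2}\le C(d+m^{2/q}\sqrt d)$. This proves (4).

*Step 3: all scales.* The sum of $\omega(2^j)$ over $j\le\lceil\log_2m\rceil$ is bounded. Hence any monotone family that satisfies (4) with $d=2^j$ whenever $d_\gamma\le2^j$ obeys
$$\mathbb E\sup_{d_\gamma\le m}\frac{Z_\gamma}{\sqrt{md_\gamma}}\le\sqrt2\Big(C+\sum_j\mathbb E\big(Z^{(j)}/\sqrt{m2^j}-C\big)_+\Big)\le C'.\tag{5}$$

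Put $T_\gamma=H_\gamma\Psi$. Then $\|T_\gamma\|\le1$, $\|T_\gamma\|_F^2\le d_\gamma$ and $H_\gamma y_t=B_\gamma x_t+T_\gamma e_t$. Since $\|B_\gamma\|\le1$, it suffices to bound four types of lagged product.

- Products of $x$ with $x$ are covered by (A2).
- Products of $T_\gamma e$ with $T_\gamma e$ are covered by (5).
- For products of $T_\gamma e$ with $\Phi_je$, use (5) with $T'=\Phi_j/\|\Phi_j\|_F$, and sum over $j$.
- For products of $T_\gamma e$ with a coordinate $z$ of $x^0$, condition on $x^0$ and argue as follows.

We can write $\sum_tT_\gamma e_tz_{t-l}=(\sum_tz_{t-l}^2)^{1/2}T_\gamma g$. The vector $g$ has independent standardised coordinates with bounded $q$-th moments. By (F1), $\mathbb E(\|T_\gamma g\|/\sqrt d-1)_+\le Cd^{-1/2}$ whenever $d_\gamma\le d$. Sum over dyadic scales as in (5), and then use $\mathbb E(\sum_tz_{t-l}^2)^{1/2}\le\sqrt m$. ∎

## 4. Upper bounds

### Proof of Theorem 1

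Let $\mathcal E$ be the event that
$$\Delta_\gamma+\Delta'_\gamma/d_\gamma\le\frac{\eta_\gamma}{200\sqrt{k_0}}\qquad\text{whenever }d_\gamma\le m .$$
Lemma 5 and Markov's inequality give $\mathbb P(\mathcal E)\ge1-C/L$. Steps 1–4 take place on $\mathcal E$.

*Step 1: sample whitening.* Suppose $\eta_\gamma\le10$. Then $d_\gamma\le m$, because $L\ge10$. Drop the subscript $\gamma$, and put $J=\hat HH^{-1}$ and $\mathbf J=I_{k_0}\otimes J$.

The matrix $J^\top J=(I+H(\hat\Gamma_0-\Gamma_0)H)^{-1}$ has its spectrum in $[2/3,2]$. Also $1+\operatorname{tr}H\hat\Gamma_0H\in[d/2,3d/2]$. Hence $d/3\le\hat d\le3d$. Since $\phi(3d)\le9\phi(d)$ for $d\geq 1$, we get
$$\eta/9\le\hat\eta\le9\eta.\tag{6}$$
The matrix $\tilde M=JBG\mathbf J^\top$ has rank at most $r$, and
$$\tfrac23\mu\le\sigma_r(\tilde M)\le2\mu,\qquad \|\hat M-\tilde M\|\le2\sqrt{k_0}\,\Delta\le\hat\eta/4.\tag{7}$$

*Step 2: $\hat\eta_\gamma\le1$ implies $\eta_\gamma\le10$.* Suppose instead that $\eta_\gamma>10$. As $\gamma'\to\infty$, we have $\eta_{\gamma'}\to L/\sqrt m\le\hat\eta_\gamma\le1$. By continuity, $\eta_{\gamma'}=10$ for some $\gamma'>\gamma$. Monotonicity and (6) give $\hat\eta_\gamma\ge\hat\eta_{\gamma'}\ge10/9$, a contradiction.

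*Step 3: rank and ridge selection.* By Step 2 and (7), $r_\gamma\le r$ for all $\gamma$.

Let $\gamma^*\in\mathcal G$ satisfy (1). Since $\mu_{\gamma^*}\le\sqrt{k_0}$, we have $\eta_{\gamma^*}\le1/18$ and $\hat\eta_{\gamma^*}\le1/2$. At $\gamma^*$,
$$\sigma_r(\hat M)\ge12\eta-\hat\eta/4\ge\hat\eta .$$
Therefore $\hat r=r$ and $\hat\gamma\le\gamma^*$. In particular, $\pi_{\hat\gamma}\ge\pi_{\gamma^*}$.

*Step 4: the instruments predict the factors.* Work at $\gamma=\hat\gamma$. By (7),
$$\tfrac34\hat\eta\le\sigma_r(\tilde M)\le2\mu\le2\sqrt\pi ,$$
so $\eta\le24\sqrt\pi$.

Let $Q$ project onto the row space of $G\mathbf J^\top$. Then $\tilde M(I-Q)=0$, and hence
$$\|\hat V^\top(I-Q)\|\le\|\hat M(I-Q)\|/\sigma_r(\hat M)\le1/4 .$$
It follows that
$$\sigma_r(G\mathbf J^\top\hat V)\ge\sqrt{\pi}\,\sqrt{2/3}\,\sqrt{15/16}\ge\tfrac34\sqrt\pi .$$
The matrix $\hat C=m^{-1}\sum_{t\in I_2}x_tw_t^\top$ differs from $G\mathbf J^\top\hat V$ in norm by at most $\sqrt{2k_0}\,\Delta\le\sqrt\pi/4$. Therefore
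$$\sigma_r(\hat C)\ge\tfrac12\sqrt{\pi_{\gamma^*}}.\tag{8}$$
The sample second-moment matrix of the stacked vectors $(Hy_{t-k})_{k=1}^{k_0}$ has norm at most $k_0(1+\Delta)$. Thus
$$\sum_{t\in I_2}\|w_t\|^2\le3rk_0m.\tag{9}$$

*Step 5: the noise term.* Write $\hat S=A\hat C+N$, where $N=m^{-1}\sum_{t\in I_2}\epsilon_tw_t^\top$. For $t\in I_2$, the vector $w_t$ is $\mathcal F_{t-1}$-measurable. We pad it with zeros when a fixed dimension is needed.

Let $\chi_t$ be the indicator that $\sum_{s\in I_2,\,s\le t}\|w_s\|^2\le3rk_0m$. It is predictable, and it equals 1 on $\mathcal E$ by (9). Orthogonality of martingale differences gives
$$\mathbb E\big[\|N\|_F^21_{\mathcal E}\big]\le\frac1{m^2}\sum_{t\in I_2}\mathbb E\big[\chi_t\|w_t\|^2\|\epsilon_t\|^2\big]\le\frac{3rk_0K\operatorname{tr}\Sigma}m .$$
Since $(I-\hat P)\hat S=0$, on $\mathcal E$ we have the identity
$$(I-\hat P)A=-(I-\hat P)N\hat C^{-1}.$$
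Together with (8), this proves (2).

Finally, $\operatorname{rank}\hat P\le\operatorname{rank}P$ on $\mathcal E$. Hence $\|\hat P-P\|=\|(I-\hat P)P\|\le\|(I-\hat P)A\|/\sigma_r(A)$. ∎

### Upper bounds in Theorem 2, and Corollary 3

Choose $\gamma\in\mathcal G$ between $\max(\beta,\theta\lambda)$ and twice that value. Since $(\Sigma+\gamma I)^{-1}\succeq\Pi_\beta/(2\gamma)$, exposure gives
$$S:=A^\top(\Sigma+\gamma I)^{-1}A\succeq\frac{\theta\lambda}{2\gamma}I .$$
By Woodbury's identity, $B_\gamma^\top B_\gamma=S(I+S)^{-1}\succeq\frac{\theta\lambda}{3\gamma}I$.

The $k$-th block of $G_\gamma$ is $\mathbb Ex_tx_{t-k}^\top B_\gamma^\top+\mathbb Ex_t\epsilon_{t-k}^\top H_\gamma$. By (3) and $\|H_\gamma\|\le\gamma^{-1/2}$,
$$\sqrt{\pi_\gamma}\ge\Big(\frac1{\sqrt3}-\frac14\Big)\rho\sqrt{\theta\lambda/\gamma}.$$
Using $\mu_\gamma\ge\sigma_r(B_\gamma)\sqrt{\pi_\gamma}$ and $\gamma\le2p$, we obtain
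$$\pi_\gamma\ge\frac{\rho^2\theta\lambda}{16\gamma},\qquad \mu_\gamma\ge\frac{\rho\theta\lambda}{8\gamma},\qquad d_\gamma\le1+r+\frac p\gamma\le\frac{(2r+3)p}\gamma.\tag{10}$$

Now $\psi^2\asymp p\gamma/(n\theta\lambda^2)$. So, with $\phi(d)=\sqrt d$, condition (1) holds whenever $L^2\psi^2\le c\theta$. Theorem 1 then gives
$$\mathbb P(\|\hat P-P\|>u\psi)\le C/L+C/u^2 .$$

Every model in the class also lies in $\mathcal P(\lambda,p,1)$, for which $\psi^2\le2h^2$. This gives the bound $Ch$ when $h\le c$. When $h>c$, use $\|\hat P-P\|\le1$. All the upper bounds in Theorem 2 follow.

In Corollary 3 we have $\gamma\asymp\lambda$. So (10) bounds $\pi_\gamma$ and $\mu_\gamma$ away from zero, and gives $d_\gamma=O(p^\delta)$. The derivation of (10) did not use (A3). Each of the two growth conditions therefore implies (1) for the corresponding $\phi$. Hence $\|(I-\hat P)A\|_F=O_P(\sqrt{p/n})$, which gives both rates. ∎

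## 5. Lower bounds

### 5.1 Reduction to guessing signs

We construct one-factor models on at most $p/2$ coordinates. The noise is i.i.d. Gaussian and independent of the factor, and the factor has autocorrelations $2^{-k}$. It is either a Gaussian AR(1) process or the **sign chain**. At each step, the sign chain keeps its value with probability $1/2$ and otherwise redraws a uniform sign. Both choices satisfy (A1)–(A3) and (3).

For $r>1$, add $r-1$ independent such factors, each with loading $\sqrt\lambda$ on its own noiseless coordinate. Unused coordinates are zero.

In every construction, the loading vector $a$ satisfies $\lambda\le\|a\|^2\le3\lambda$ and
$$a_0=\sqrt\lambda,\qquad a_i=\tau_i\alpha\sqrt{\lambda/D}\quad(1\le i\le D).\tag{11}$$
Here $\alpha\le1$, and the $\tau_i$ are independent uniform signs.

Given an estimator $\tilde P$, guess $\tau_i$ by the sign of $\tilde P_{i0}$. If $f$ is the fraction of wrong guesses, then $\|\tilde P-P\|^2\ge\alpha^2f/9$. If every guess errs with probability at least $0.4$, then $\mathbb P(f\ge0.2)\ge1/4$. In that case
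$$\mathcal R\ge\alpha/7.\tag{12}$$

**Lemma 6.** *Let $x$ be the sign chain, let $\tau_0=1$, and let $\tau_1,\tau_2,\dots$ be finitely many independent uniform signs. Observe $Y_{jt}=\sqrt{s_j}\,\tau_jx_t+g_{jt}$ for $t\le n$, with independent standard Gaussian $g_{jt}$. There is an absolute $c_0>0$ such that every guess of $\tau_i$, $i\ne0$, errs with probability at least $0.4$ under either of the following conditions:*

*(a) $ns_i\le c_0$;*

*(b) $ns_0s_i\le c_0$ and $n\sum_{j\ne0,i}s_j^2\le c_0$.*

*Proof.* We follow the method of [11, 12]. Reveal the redraw times. They cut time into runs $b$, with lengths $\ell_b$ and independent uniform signs $\zeta_b$. Put $\Lambda=\sum_b\ell_b^2$. Then $\mathbb E\Lambda=\sum_{t,t'}2^{-|t-t'|}\le3n$, so $\Lambda\le30n$ with probability at least $0.9$. Condition on such redraw times.

A sufficient statistic consists of one observation $N(\sqrt{s_j\ell_b}\,\tau_j\zeta_b,1)$ for each edge $(j,b)$ of the complete bipartite graph between series and runs.

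Consider a Markov chain $U\to X\to Y$ with $X=\pm1$ and $Y\sim N(\sqrt sX,1)$. The variable $|Y|$ is independent of $(U,X)$. Given $|Y|$, the sign of $Y$ is the output of a binary symmetric channel with correlation $\tanh(\sqrt s|Y|)$. Such a channel contracts mutual information by its squared correlation [16]. Since $\mathbb E\tanh^2(\sqrt sY)\le\min(1,s+s^2)$, we get
$$I(U;Y)\le\min(1,2s)\,I(U;X).$$
The right side is the information obtained by revealing $X$ with probability $\min(1,2s)$.

Apply this to one edge at a time, with $U=\tau_i$, conditionally on all the other observations. The information about $\tau_i$ can only increase if each product $\tau_j\zeta_b$ is instead revealed independently with probability $\min(1,2s_j\ell_b)$.

If the revealed edges do not connect $i$ to $0$, flipping all signs in the component of $i$ preserves the observations. So $\tau_i$ remains uniform. The information about $\tau_i$ is therefore at most $\log2$ times the connection probability.

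The connection probability is at most $2ns_i$, since $i$ must have a revealed edge. By summing over paths with $k$ intermediate series, it is also at most
$$4\Lambda s_0s_i\sum_{k\ge0}\Big(4\Lambda\sum_{j\ne0,i}s_j^2\Big)^k .$$
Under (a) or (b), one of these bounds is $O(c_0)$. For small $c_0$, Pinsker's inequality makes the conditional error probability at least $0.45$. Finally, $0.9\times0.45>0.4$. ∎

Below, $c_1$ is a small absolute constant, $C_1$ is a large one, and $\beta'=\min(\beta,p/8)$.

### 5.2 The bound $\mathcal R\ge c\min(1,h,\psi)$

Put
$$\nu=\min\Big\{\frac p8,\ \max\Big(\beta,\frac\beta{4\theta}\Big)\Big\},\qquad D=\Big\lfloor\frac p{8\nu}\Big\rfloor,\qquad \alpha^2=c_1\min\Big\{1,\frac{p\max(\lambda,\nu)}{n\lambda^2}\Big\}.$$
Use the sign chain and (11), with independent noise of variance $\nu$ on coordinates $0,\dots,D$.

If $\theta>1/4$, then $\nu\le\beta$ and the model is exposed. If $\theta\le1/4$, add one coordinate with noise variance $\beta'$ and loading $\sqrt{4\theta\lambda}$, which makes the model exposed. In both cases $\operatorname{tr}\Sigma\le p$.

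By sufficiency, coordinate $0$ and the added coordinate can be merged into one. Since $4\theta\lambda/\beta'\le\lambda/\nu$ when $\theta\le1/4$, the parameters of Lemma 6 satisfy
$$s_0\le2\lambda/\nu,\qquad s_i=\frac{\lambda\alpha^2}{D\nu}\le\frac{16\lambda\alpha^2}p .$$

If $\lambda\ge\nu$, then $ns_i\le16c_1$, so (a) holds. If $\lambda<\nu$, then $ns_0s_i\le32c_1$ and $nDs_i^2\le16c_1$, so (b) holds. Thus (12) applies. Since
$$\min(h^2,\psi^2)\le\frac{p(\lambda+8\nu)}{n\lambda^2},$$
this proves the lower bounds in parts 1 and 2.

### 5.3 The bound $\mathcal R\ge c\min(1,h)$ when $\psi^2\ge2C_1\theta$

If $\theta>1/4$, then $\psi\ge1$, and Section 5.2 suffices. Let $\theta\le1/4$. We have
$$\frac{\psi^2}\theta=\frac p{n\theta\lambda}+\frac{p\beta}{n\theta^2\lambda^2},$$
so one of the two terms is at least $C_1$. If the first is at least $C_1$ and $p<4n$, the second is at least $C_1^2/4\ge C_1$. It is therefore enough to treat two cases:
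$$\text{(I)}\quad \frac{p\beta}{n\theta^2\lambda^2}\ge C_1;\qquad\qquad \text{(II)}\quad \frac p{n\theta\lambda}\ge C_1\ \text{ and }\ p\ge4n .$$

In both cases use (11) with $D=1$ and $\alpha^2=c_1\min(1,h^2)$. Give coordinates $0$ and $1$ independent noise of variance $p/8$. Their signal-to-noise ratios satisfy
$$s_0=8\lambda/p\le8,\qquad s_1=\alpha^2s_0,\qquad ns_1^2\le ns_0s_1\le64c_1.\tag{13}$$
On further coordinates we place a loading of squared length $4\theta\lambda$, inside a noise eigenspace with eigenvalue at most $\beta$. This makes the model exposed. We choose that loading at random, so that it does not help to guess $\tau_1$.

**Case I.** Use the sign chain. Add $D'=\lfloor p/(8\beta')\rfloor$ coordinates, with independent noise of variance $\beta'$ and loadings $\tau_j\sqrt{4\theta\lambda/D'}$. Then
$$n\sum_{j\ge2}s_j^2=\frac{16n\theta^2\lambda^2}{D'\beta'^2}\le\frac{2048}{C_1}.$$
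Lemma 6(b) and (12) give the result.

**Case II.** Use the Gaussian AR(1) factor. Then $x=(x_1,\dots,x_n)^\top\sim N(0,R)$ with $\|R\|\le3$.

Add $n+2$ coordinates. Let $O$ be a Haar orthogonal matrix of that size, with first column $o$. On these coordinates take the loading $\sqrt{4\theta\lambda}\,o$ and the noise covariance $v(I-oo^\top)$, where $v=p/(2n+2)$. The total noise trace is $3p/4$.

The data on the added coordinates form the matrix
$$\sqrt v\;O\begin{pmatrix}\sqrt s\,x^\top\\ G\end{pmatrix},\qquad s=\frac{4\theta\lambda}v\le\frac{16}{C_1}\le\frac16 ,$$
where $G$ is an $(n+1)\times n$ standard Gaussian matrix. By rotation invariance, this block can be replaced by the sufficient statistic $W=sxx^\top+G^\top G$. The other observations, after rescaling, are
$$Y_0=\sqrt{s_0}\,x+g_0,\qquad Y_1=\tau_1\sqrt{s_1}\,x+g_1 .$$

The Wishart matrix $G^\top G$ has $n+1$ degrees of freedom. Its density is therefore proportional to $e^{-\operatorname{tr}(\cdot)/2}$ on the positive definite cone. So the density of $x$ given $(W,Y_0)$ is proportional to
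$$\exp\Big\{-\tfrac12x^\top\big(R^{-1}+(s_0-s)I\big)x+\sqrt{s_0}\,Y_0^\top x\Big\}\,1\{s\,x^\top W^{-1}x<1\}.$$

This is an exponential tilt of a symmetric log-concave measure, and the matrix in the quadratic form is at least $I/6$. By the Brascamp–Lieb variance inequality [17], every such tilt has covariance at most $6I$.

The untilted measure has mean zero. Integrating the covariance bound shows that the conditional mean $\bar x$ satisfies $\|\bar x\|\le6\sqrt{s_0}\|Y_0\|$. It also shows that the conditional moment generating function of $x$ is at most that of $N(\bar x,6I)$.

Let $Q_\pm$ be the law of $Y_1$ given $(W,Y_0)$ and $\tau_1=\pm1$. Let $x',x''$ be independent draws from the conditional law of $x$. Applying the moment generating function bound to $x'$ and then to $x''$ gives
$$1+\chi^2\big(Q_\pm\,\|\,N(0,I_n)\big)=\mathbb Ee^{s_1\langle x',x''\rangle}\le(1-36s_1^2)^{-n/2}\exp\Big(\frac{s_1\|\bar x\|^2}{1-6s_1}\Big).$$

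Since $\mathbb E\|Y_0\|^2\le9n$, we have $\|Y_0\|^2\le90n$ with probability at least $0.9$. On that event, (13) makes the right side $1+O(c_1)$. For small $c_1$, the laws $Q_+$ and $Q_-$ are then within $0.1$ in total variation.

The pair $(W,Y_0)$ is independent of $\tau_1$. Hence every guess of $\tau_1$ errs with probability at least $0.9\times0.45>0.4$. Now (12) completes the proof of Theorem 2. ∎

## 6. Proof of Proposition 4

Write $A=\sqrt\lambda\,u$, with $\lambda=p^{1-\delta}$. Let $v$ be the corresponding unit vector on the last $p/2$ coordinates, and put $f=(u+v)/\sqrt2=\mathbf 1/\sqrt p$. We can write $\epsilon_t=(\sqrt p\,z_tf+g_t)/\sqrt2$, with independent standard Gaussian $z_t\in\mathbb R$ and $g_t\in\mathbb R^p$.

The following contributions to $\tilde\Gamma_k$ are $o_P(p/\sqrt n)=o_P(\lambda h)$ in operator norm:

- the error in the factor autocovariance, which is $O_P(\lambda/\sqrt n)$;
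- the factor–noise products, which are $O_P(\sqrt{\lambda p/n})$;
- the effect of centring, which is $O_P(p/n)$;
- the term $n^{-1}\sum_tg_tg_{t-k}^\top$, which is $O_P(\sqrt{p/n}+p/n)$ by the standard Gaussian covariance bound, after splitting time as in Lemma 5.

Consequently,
$$\tilde\Gamma_k/\lambda=2^{-k}uu^\top+\tfrac h2\big(Z_kff^\top+fb_k^\top+b_k'f^\top\big)+o_P(h),$$
where
$$Z_k=\frac1{\sqrt n}\sum_tz_tz_{t-k},\qquad b_k=\frac1{\sqrt{np}}\sum_tz_tg_{t-k},\qquad b_k'=\frac1{\sqrt{np}}\sum_tz_{t-k}g_t .$$
Given $z$, each of $b_k$ and $b_k'$ is an isotropic Gaussian vector. Their norms tend to 1 in probability, and their inner products with $u$ and $v$ tend to 0. The vector $(Z_1,\dots,Z_{k_0})$ converges in law to a standard Gaussian vector.

For $\tilde L=\sum_k\tilde\Gamma_k\tilde\Gamma_k^\top$, it follows that $\|\tilde L\|=O_P(\lambda^2(1+h)^2)$ and
$$\frac{v^\top\tilde Lu}{\lambda^2}=\sum_{k=1}^{k_0}\Big\{\frac h4\,2^{-k}Z_k+\frac{h^2}8(Z_k^2+1)\Big\}+o_P(h+h^2).$$
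Take any subsequence along which $h/(1+h)$ converges. After division by $h(1+h)$, the right side converges in law to a nonconstant polynomial in independent Gaussians. This limit has no atom at zero.

The projection $P^{\rm LYB}$ commutes with $\tilde L$, while $Pu=u$ and $Pv=0$. Writing $[\cdot,\cdot]$ for the commutator, we obtain
$$|v^\top\tilde Lu|=\big|v^\top[\tilde L,\,P-P^{\rm LYB}]\,u\big|\le2\|\tilde L\|\,\|P^{\rm LYB}-P\| .$$
Therefore $\|P^{\rm LYB}-P\|\,(1+h)/h$ is bounded away from zero in probability. ∎
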